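\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\uR}{\underline{\R}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ins}{\mathbin{\lrcorner}}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\LARGE Global Abelianization of Constraints and\\[1mm]
Minimal Leaf-Symplectic Embeddings}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bojowald and Strobl turned second class systems with closed constraint
algebra into abelian first class systems and left open the case of a
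general closed algebra. We settle this case: any closed algebra of $d$
independent constraints gives rise to an extended phase space with $d+1$
everywhere commuting constraints, whose gauge orbits are orbits of the
original constraints times a line. Nothing is assumed about the orbit
space, and in general the line cannot be omitted. For an arbitrary
constraint surface of constant rank we find a necessary and sufficient
condition for an abelian conversion, valid along the whole surface, by
$m\geq1$ additional canonical pairs. One pair suffices for {\em every\/}
first class system, none is needed for a closed algebra which is not first
class, and for some globally defined second class constraints no number of
pairs suffices.

The same method sharpens the criterion of Bojowald and Strobl for leafwise
symplectic embeddings. A connected Poisson manifold has such an embedding
with prescribed normal bundle $E\neq0$, iff it is regular, its
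characteristic form-class vanishes, and the sum of $E$ and the normal
bundle of the leaves admits a complex structure. In particular, a regular
Poisson bracket with a full set of global Casimir functions and vanishing
form-class becomes a Dirac bracket once at most two Casimir variables are
adjoined.
\end{abstract}

\tableofcontents

\section{Introduction}

Near any one of its points, a regular constrained Hamiltonian system of
constant rank is very simple. Its first class constraints may be replaced
by momenta of a canonical coordinate system, and its second class
constraints by canonical pairs \cite{Dirac,HT,GKP}. Constraints which
Poisson commute have no structure functions and lead to a BRST charge
linear in the ghosts. One would therefore like to have them along the
entire constraint surface.

Two difficulties arise. First class constraints cannot always be
abelianized globally, because a compact orbit with a frame of commuting
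vector fields is a torus (cf.\ also \cite{Loran}). Second class constraints
first have to be converted into first class ones. The standard procedure
\cite{BF,BT} adds canonical pairs and determines the new constraints as
formal power series in these variables.

A global construction was given by Bojowald and Strobl \cite{BS} for
constraints $\Phi^\alpha$, $\alpha=1,\ldots,d$, on a phase space
$(M,\omega)$ which form a closed algebra,
\begin{equation}\label{closed}
 \{\Phi^\alpha,\Phi^\beta\}=\Pi_P^{\alpha\beta}(\Phi)\,.
\end{equation}
The image $P\subset\R^d$ of the constraint map $\phi$ is then a Poisson
manifold. Assuming that $\phi$ is complete and that the space $Q$ of
constraint orbits is a manifold, they showed that the reduced phase space
$R$ covers a symplectic leaf $Q_0$ of $Q$. For symplectic and simply
connected $P$ they obtained $R$ from abelian first class constraints on an
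extended phase space. The extension to a general Poisson manifold $P$ was
posed as a problem \cite[Sec.~3.4.3]{BS}.

In this paper we solve that problem. The obstruction from compact orbits
disappears as soon as the orbits are thickened by one direction, and so
does any obstruction from the way they wind through phase space. Only a
condition on vector bundles remains, and a closed algebra always satisfies
it. In Sec.~\ref{sec:closed} this yields an abelian reformulation for any
$P$, with no assumption on $Q$ or on fundamental groups
(Theorem~\ref{th:closed}).

In Sec.~\ref{sec:general} we also give up closure of the algebra, and we
require the extension to be the usual one, $M\times\R^{2m}$.
Theorem~\ref{th:general} decides whether smooth abelian constraints exist
on a neighborhood of the whole constraint surface. It applies to every
surface of constant rank and every $m$, except for $m=0$ in the purely
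first class case. For globally defined constraints, the only obstruction
which survives for large $m$ is a class in complex K-theory
(Corollary~\ref{cor:K}). The excepted case is settled for free and proper
actions of a connected gauge group: the constraints can be abelianized, iff
the group is noncompact or abelian (Corollary~\ref{cor:group}).

The second main result of \cite{BS}, taken up again by Crainic and
Fernandes \cite{CF}, states that a regular Poisson manifold embeds
leaf-symplectically into {\em some\/} symplectic manifold, iff its
characteristic form-class vanishes. The codimension obtained there can be
as large as the corank of the Poisson tensor. In Sec.~\ref{sec:leaf} we
determine all positive codimensions, and all normal bundles, which occur
(Theorem~\ref{th:emb}). If the leaves have trivial normal bundle,
codimension one or two suffices whatever the corank.

Both parts rest on corrugations, a technique from Gromov's convex
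integration \cite{Gromov,EM}. We need it only in an elementary form, which
is proved in Sec.~\ref{sec:prelim} after the notation has been fixed.

\section{Preliminaries---Normal bundles and corrugations}
\label{sec:prelim}

Manifolds are smooth, finite dimensional, second countable and without
boundary. Our conventions are $X_f\ins\omega=\md f$ and
$\{f,g\}=\omega(X_f,X_g)=X_gf$. A presymplectic form is a closed 2-form of
constant rank. Trivial bundles are denoted by $\uR^n$ and $\uC^n$. We
regard symplectic vector bundles as complex ones by choosing a compatible
complex structure; this identifies the isomorphism classes of the two kinds
of bundles \cite{MS}. A symplectic bundle has a Lagrangian subbundle
isomorphic to $\Lambda$, iff it is isomorphic to
$\Lambda\oplus\Lambda^*\cong\Lambda\otimes\C$, and the isomorphism can then
be chosen to be the identity on $\Lambda$.

Constraints are always regular and irreducible, i.e.\ their differentials
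are independent along their common zero set $C$. Two sets of constraints
with the same zero set are {\em equivalent\/}: near $C$ they differ by an
invertible matrix of functions \cite{HT}. Constraints are {\em abelian}, if
their brackets vanish identically on their domain of definition.

Let $C\subset M$ be a closed submanifold of codimension $d$ such that the
pull back $\omega_C$ of $\omega$ has constant rank. It carries the two
bundles
\begin{equation}\label{KS}
 K=\ker\omega_C=TC\cap TC^\perp\,,\qquad S=TC^\perp/K\,.
\end{equation}
The second one is the symplectic normal bundle. Their ranks $k$ and $2s$
count the first and second class constraints in a local splitting, so
$d=k+2s$. The reduced phase space $R$ is the space of leaves of $K$. We do
not require it to be a manifold.

\begin{lemma}\label{lem:triv}
Let $C$ be the zero set of constraints $\Phi^\alpha$. If $\omega_C$ has
constant rank, then $K\oplus S$ is trivial as a real bundle. If the
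brackets $\{\Phi^\alpha,\Phi^\beta\}$ are constant on $C$, then $\omega_C$
has constant rank, $K$ is trivial, and $S$ is trivial as a symplectic
bundle. This applies to all first class systems and to all closed algebras.
\end{lemma}

\begin{proof}
The vector fields $v^\alpha=X_{\Phi^\alpha}$ form a frame of $TC^\perp$,
and $K$ is the kernel of $\omega|_{TC^\perp}$. In this frame
$\omega|_{TC^\perp}$ has the matrix $\{\Phi^\alpha,\Phi^\beta\}|_C$, which
vanishes for first class constraints and equals $\Pi_P(0)$ in the case of
(\ref{closed}).
\end{proof}

A neighborhood of $C$ is determined by $\omega_C$ and $S$:

\begin{theo}[Weinstein, Gotay, Marle \cite{We,Gotay,Marle}]\label{th:nbhd}
Let a presymplectic manifold $(C,\omega_C)$ be embedded as a closed
submanifold into two symplectic manifolds $M_1$, $M_2$, whose forms pull
back to $\omega_C$. Any isomorphism $S_1\to S_2$ of the symplectic normal
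bundles is induced by a symplectomorphism between neighborhoods of $C$
which is the identity on $C$.
\end{theo}

That the isomorphism may be prescribed is part of the standard proof. With
a complement $H$ to $K$ in $TC$ one has orthogonal decompositions
$TM_i|_C\cong H\oplus(K\oplus K^*)\oplus S_i$. The isomorphism thus extends
to $TM_1|_C\to TM_2|_C$, and Weinstein's theorem realizes this extension as
the differential of a symplectomorphism.

The next lemma provides the corrugations. The loop in (\ref{gt}) is, up to
the constant $-y$, the velocity of a figure eight. This choice of profile
goes back to Thurston \cite{Thurston}.

\begin{lemma}\label{lem:corr}
Let $T$ and $G$ be subbundles of a vector bundle $V\to N$ with $T+G=V$ and
$\rank T<\rank V$. Let $U\subset N$ be open and contractible, $\xi$ a
section of $T^*|_U$, and $y$ a section of $G$ with compact support in $U$.
Then there are a section $e$ of $G$ with compact support in $U$ and a
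smooth $2\pi$-periodic family $g_t$ of automorphisms of $V$, equal to the
identity outside a fixed compact subset of $U$, such that
\begin{equation}\label{gt}
 g_tu=u+\xi(u)\bigl((\cos2t-1)\,y+\sin t\;e\bigr)
 \qquad\mbox{for all }u\in T\,.
\end{equation}
\end{lemma}

\begin{proof}
Over $U$ the bundle $V/T$ is trivial and of positive rank. So there is a
nowhere vanishing section $\eta$ of $V^*|_U$ which annihilates $T$. Since
$T+G=V$, we find a section $e_0$ of $G|_U$ with
$\eta(e_0)=1+2\max|\eta(y)|$. Then $n_t:=e_0-2\sin t\;y$ satisfies
$\eta(n_t)\geq1$. Extend $\xi$ to $V|_U$ and put
\[
 \xi_t:=\xi-\frac{\xi(n_t)}{\eta(n_t)}\,\eta\,,\qquad
 g_t:=1+\kappa\sin t\;n_t\otimes\xi_t\,,
\]
where the function $\kappa$ has compact support in $U$ and equals one on
the support of $y$. As $\xi_t(n_t)=0$, the map $g_t-1$ has square zero, so
$g_t$ is invertible. With $e:=\kappa e_0$, Eq.~(\ref{gt}) follows from
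$\xi_t|_T=\xi$, $\kappa y=y$ and $2\sin^2t=1-\cos2t$.
\end{proof}

\section{Abelian first class systems from arbitrary constraint algebras}
\label{sec:abelian}

We first construct abelian systems with a prescribed presymplectic
constraint surface. The construction is then applied to closed algebras and
to general constraint surfaces.

\subsection{Developing maps and extended phase spaces}

Let $(N,\sigma)$ be presymplectic with kernel $K$. An {\em observable\/} is
a function $f$ with $\md f|_K=0$. The reduced bracket of two observables is
$\sigma(Y_f,Y_g)$, where $Y_f$ is any solution of $Y_f\ins\sigma=\md f$.

\begin{defi}
A map $\chi\colon N\to\R^D$, $D=\rank K$, is a {\em developing map}, if
$\md\chi|_K$ is invertible at every point.
\end{defi}

Thus $\chi$ restricts to a local diffeomorphism on each leaf of $K$. It
need not be injective or surjective there.

\begin{prop}\label{prop:model}
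If $\chi$ is a developing map of $(N,\sigma)$, then
\begin{equation}\label{model}
 \wt N=N\times\R^D\,,\qquad \wt\omega=\sigma+\md\chi^A\wedge\md\pi_A
\end{equation}
is symplectic, $\pi_A$ being the coordinates of $\R^D$. On all of $\wt N$,
\begin{equation}\label{CCR}
 \{\pi_A,\pi_B\}=0\,,\qquad\{\chi^A,\chi^B\}=0\,,\qquad
 \{\chi^A,\pi_B\}=\delta^A_B\,.
\end{equation}
In particular, $(N,\sigma)$ is the constraint surface of the abelian
constraints $\pi_A$. Observables, pulled back to $\wt N$, commute with all
$\chi^A$ and $\pi_A$, and their Poisson bracket is the reduced bracket.
\end{prop}

\begin{proof}
The bundle $H=\ker\md\chi\subset TN$ is a complement to $K$, so $\sigma$ is
nondegenerate on it. On $T\wt N=H\oplus(K\oplus\uR^D)$ the closed form
$\wt\omega$ is the orthogonal sum of $\sigma|_H$ and the nondegenerate form
$\md\chi^A\wedge\md\pi_A$. Let $Z_A$ be the frame of $K$ dual to
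$\md\chi^A$. Then $X_{\pi_A}=Z_A$ and $X_{\chi^A}=-\partial/\partial\pi_A$,
while for an observable $X_f$ is the solution $Y_f$ which lies in $H$. All
the brackets can be read off from this.
\end{proof}

The form (\ref{model}) is the one used in \cite[Sec.~3.4.2]{BS}, where the
second class constraints themselves play the role of $\chi$. They cannot do
so when $\Pi_P$ is degenerate. Developing maps nevertheless exist in great
generality:

\begin{prop}\label{prop:dev}
Let $(N,\sigma)$ be presymplectic with kernel $K$, and let
$r\colon\Lambda\to N$ be a vector bundle of positive rank such that
$K\oplus\Lambda$ is trivial. Then the presymplectic manifold
$(\Lambda,r^*\sigma)$ has a developing map.
\end{prop}

This is a leafwise version of Hirsch's immersion theorem \cite{Hirsch} and
lies within the scope of the general theory of \cite{Gromov,EM}. We give a
direct proof, which also exhibits the map.

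\begin{proof}
Choose an isomorphism $B_0\colon K\oplus\Lambda\to\uR^D$. By means of a
partition of unity write
\[
 B_0|_K=\sum_{i\geq1}y_i\,\md h_i|_K\,.
\]
Here $(U_i)$ is a locally finite family of coordinate balls (with
repetitions), $h_i$ is one of the coordinates on $U_i$, and
$y_i\colon N\to\R^D$ has compact support in $U_i$. Starting from $f_0=0$,
we construct maps $f_n\colon N\to\R^D$ and isomorphisms
$B_n\colon K\oplus\Lambda\to\uR^D$ which agree with $f_{n-1}$ and $B_{n-1}$
outside $U_n$ and satisfy
\begin{equation}\label{ind1}
 B_n|_K=\md f_n|_K+\sum_{i>n}y_i\,\md h_i|_K\,.
\end{equation}

For the $n$-th step write $y=y_n$ and $h=h_n$. Apply Lemma~\ref{lem:corr}
on $U_n$ to $V=G=\uR^D$, $T=B_{n-1}K$ and $\xi(B_{n-1}u)=\md h(u)$. This is
allowed because $\rank\Lambda>0$. For a constant $\varrho>0$ put
\[
 f_n=f_{n-1}+\frac1\varrho
 \Bigl(\tfrac12\sin(2\varrho h)\,y-\cos(\varrho h)\,e\Bigr)\,.
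\]
With $\Delta_t=\frac12\sin2t\;\md y-\cos t\;\md e$ we have
\[
 \md f_n=\md f_{n-1}+\Bigl[(\cos2t\;y+\sin t\;e)\,\md h
 +\varrho^{-1}\Delta_t\Bigr]_{t=\varrho h}\,.
\]
Comparison with (\ref{gt}) shows that
\[
 B_n=\Bigl[g_tB_{n-1}+\varrho^{-1}\Delta_t\circ\pr_K\Bigr]_{t=\varrho h}
\]
satisfies (\ref{ind1}). The families $g_tB_{n-1}$ and $\Delta_t$ are
periodic in $t$ and independent of $\varrho$. The first is invertible and
the second has compact support. Hence $B_n$ is invertible for large
$\varrho$, which completes the step.

By local finiteness both sequences are eventually constant near each point.
Their limits are a smooth map $f$ and an isomorphism $B$ with
$B|_K=\md f|_K$. Now let
\[
 \chi_0(u)=f(x)+B_xu\qquad\mbox{for }u\in\Lambda_x\,.
\]
Along the zero section the kernel of $r^*\sigma$ is $K\oplus\Lambda$, and
$\md\chi_0$ restricts to $B$ on it. So $\chi_0$ is a developing map on a
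neighborhood of the zero section. Choose a fiber metric whose open unit
disc bundle lies in this neighborhood. The map
$u\mapsto u/\sqrt{1+|u|^2}$ is a diffeomorphism from $\Lambda$ onto the
disc bundle and preserves $r^*\sigma$. Composing it with $\chi_0$ gives the
desired map.
\end{proof}

Without the additional directions, the topology of the leaves matters.

\begin{prop}\label{prop:fib}
Let $(N,\sigma)$ be presymplectic with trivial kernel bundle $K$ of rank
$D\geq1$.
\begin{enumerate}
\item[(i)] If the leaves of $K$ are noncompact and are the fibers of a
locally trivial fibration $N\to B$, then $(N,\sigma)$ has a developing map.
\item[(ii)] If some leaf is compact and not diffeomorphic to a torus, then
$(N,\sigma)$ is not the constraint surface of any abelian system.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use Phillips' theorem \cite{Phillips}. For a manifold $\CO$ without
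compact components, it states that the differential is a weak homotopy
equivalence from the space $I(\CO)$ of submersions $\CO\to\R^D$ to the
space $J(\CO)$ of fiberwise surjective bundle maps $T\CO\to T\R^D$. The two
spaces carry the $C^1$ and $C^0$ compact-open topologies, respectively.

Applied to the leaves, these spaces form fiber bundles $I\to B$ and
$J\to B$. By the homotopy sequences, the differential $I\to J$ is a weak
equivalence. A trivialization of $K$ gives a section of $J$. Since $B$ is a
CW complex, this section lifts up to homotopy to a map $B\to I$. The
projection of this map to $B$ is homotopic to the identity, so homotopy
lifting deforms it into a section of $I$.

Such a section is a continuous map $\chi_0\colon N\to\R^D$ whose
differential along the leaves is continuous and invertible. Decompose
$\chi_0$ by a locally finite partition of unity with compact supports in
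bundle charts, and mollify each term in its chart. The mollified terms
converge uniformly, together with their derivatives along the leaves. If
each mollification is fine enough, the sum is a smooth developing map.

(ii) The Hamiltonian vector fields of abelian constraints form a commuting
frame on each leaf. On a compact leaf they are complete and generate a
transitive, locally free action of $\R^D$. The leaf is then a torus.
\end{proof}

\subsection{Closed constraint algebras}
\label{sec:closed}

Let the constraints satisfy (\ref{closed}) and assume, as in \cite{BS},
that $\phi\colon M\to P$ is a submersion. Recall that $\phi$ is called
complete, if $X_{\phi^*h}$ is complete for every function $h$ of compact
support on $P$. Let $(L_0,\Omega_{L_0})$ be the symplectic leaf through
$0\in P$. Choose a connected covering $c\colon L\to L_0$ and a point
$\ell_0$ over $0$, and define
\begin{equation}\label{ML}
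 M_L=\{(x,\ell)\in M\times L:\phi(x)=c(\ell)\}\,,\qquad
 \bar\omega=(\omega-c^*\Omega_{L_0})|_{M_L}\,.
\end{equation}
The constraint surface is embedded by $\iota(x)=(x,\ell_0)$, and
$\iota^*\bar\omega=\omega_C$. The vector fields $v^\alpha$ lift to $M_L$;
their integral manifolds will be called orbits. For $L=L_0$,
Eq.~(\ref{ML}) gives the presymplectic manifold $\phi^{-1}(L_0)$ of
\cite[Sec.~3.3]{BS}, whose orbit space is $Q_0$.

\begin{theo}\label{th:closed}
Let $\phi\colon M\to P$ be the submersive constraint map of a closed
algebra of $d$ constraints, with arbitrary Poisson structure $\Pi_P$.
\begin{enumerate}
\item[(i)] There is a map $\chi\colon M_L\times\R\to\R^{d+1}$ such that
\[
 \wt M=M_L\times\R\times\R^{d+1}\,,\qquad
 \wt\omega=\bar\omega+\md\chi^A\wedge\md\pi_A
\]
is symplectic and (\ref{CCR}) holds on all of $\wt M$. The gauge orbits of
the abelian constraints $\pi_A$ are the sets $\CO\times\R$, where $\CO$ is
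an orbit in $M_L$. Their reduced phase space is thus the orbit space of
$M_L$, which is $Q_0$ for $L=L_0$.
\item[(ii)] If $\phi$ is complete and $L$ is the universal covering of
$L_0$, then $\iota$ induces a bijection from the original reduced phase
space $R$ to this orbit space. It is a symplectomorphism whenever the two
quotients are manifolds.
\item[(iii)] The factor $\R$ and one of the constraints may be omitted, if
the orbits are noncompact and are the fibers of a locally trivial
fibration. They cannot be omitted, in this or any other extension, if some
orbit is compact and not a torus.
\end{enumerate}
\end{theo}

\begin{proof}
(i) We identify $T_{(x,\ell)}M_L$ with the space of $u\in T_xM$ for which
$\phi_*u$ is tangent to $L_0$. Since $\phi$ is Poisson, $\phi_*v^\alpha$ is
the Hamiltonian vector of the coordinate $\Phi^\alpha$ on $P$. Hence
$v^\alpha$ is tangent to $M_L$ and
\[
 \bar\omega(v^\alpha,u)=\md\Phi^\alpha(u)-\md\Phi^\alpha(\phi_*u)=0\,.
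\]
Conversely, let $u\in\ker\bar\omega$. Then $\omega(u,u')=0$ for all
$u'\in\ker\phi_*$, so $u$ lies in $(\ker\phi_*)^\perp$, the span of the
$v^\alpha$. The $v^\alpha$ therefore form a frame of $\ker\bar\omega$. The
claim follows from Proposition~\ref{prop:dev} with $\Lambda=\uR$ and from
Proposition~\ref{prop:model}.

(ii) Let $p\colon M_L\to L$ be the projection and let $\ell\in L$. Choose
functions $h_1,\ldots,h_{2s}$ of compact support on $P$ whose Hamiltonian
vectors form a basis of $T_{c(\ell)}L_0$. The vector fields
$X_{\phi^*h_i}=\phi^*(\partial_\alpha h_i)\,v^\alpha$ are complete. Their
flows lift to $M_L$, preserve every orbit, and cover flows on $L$. Let
$\theta_t$ be the composition of these flows for the times
$t=(t_1,\ldots,t_{2s})$. For $t$ in a small ball and $z\in p^{-1}(\ell)$,
the map $(t,z)\mapsto\theta_t(z)$ trivializes $p$ over a neighborhood of
$\ell$. It restricts to a trivialization of $p|_\CO$ for each orbit $\CO$,
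taken with its leaf topology.

It follows that $p(\CO)$ is open and closed, and that $\CO\to L$ is a fiber
bundle. As $\CO$ is connected and $L$ is simply connected, the fiber
$\CO\cap\iota(C)$ is nonempty and connected. Its tangent spaces are
$TC^\perp\cap TC=K$, so it lies in one leaf of $K$. Since every leaf of $K$
lies in one orbit, we obtain the bijection. If both quotients are
manifolds, they have the same dimension $\dim C-k$, and the bijection is
smooth and symplectic because $\iota^*\bar\omega=\omega_C$.

(iii) Apply Propositions~\ref{prop:fib} and \ref{prop:model} to
$(M_L,\bar\omega)$.
\end{proof}

For symplectic $P$, the constraint map is itself a developing map of $M_L$.
With $L=P$ simply connected, Proposition~\ref{prop:model} and part (ii)
then give back the reformulation of \cite[Prop.~6]{BS}.

\medskip

\noindent{\bf Example 1:} Let $M=T^*SU(2)$, constrained by the generators
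of left translations. Then $M_L=C=SU(2)$ is a single orbit, so the factor
$\R$ is necessary. If $SU(2)$ is viewed as the unit sphere in $\R^4$, a
developing map is $\chi(g,t)=e^tg$.

\medskip

The covering in part (ii) is needed as well. It was asked in
\cite[Sec.~3.2]{BS} whether, for $P\subset\R^d$, a connected second class
surface meets each orbit only once. A twisted version of Example~1 of that
paper shows that the answer is no.

\medskip

\noindent{\bf Example 2:} Let $M$ be the quotient of
$(\C\setminus\{0\})\times T^2$, with the standard area forms, by
$(z,\tau)\sim(-z,\tau+\tau_0)$, where $\tau_0\in T^2$ has order two. Put
$\Phi^1+i\Phi^2=z^2/|z|-1$. Then $\{\Phi^1,\Phi^2\}=2$, the image $P$ is a
punctured plane, and $\phi\colon M\to P$ is proper and hence complete. The
surface $C\cong T^2$ is connected. The orbit through $[1,\tau]$ meets it
again in $[-1,\tau]=[1,\tau+\tau_0]$.

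\subsection{The general case}
\label{sec:general}

We now admit any closed submanifold $C\subset M$ of constant rank, with the
bundles $K$ and $S$ of (\ref{KS}). It need not be given by global
constraints. The phase space is to be extended only by canonical pairs
which commute with the original variables.

\begin{defi}\label{def:conv}
An {\em abelian conversion of $C$ with $m$ pairs\/} is a set of abelian
constraints $\Psi_1,\ldots,\Psi_D$ on a neighborhood $W$ of $C\times\{0\}$
in the symplectic product $M\times\R^{2m}$, whose zero set $\wt C$ can be
made into a vector bundle $r\colon\wt C\to C$ with zero section
$C\times\{0\}$ such that $\omega_{\wt C}=r^*\omega_C$.
\end{defi}

The gauge orbits of $\wt C$ are the preimages of the leaves of $K$. So the
reduced phase space and the algebra of observables are exactly those of
$C$.

\begin{theo}\label{th:general}
Let $m\geq0$ and $m+s\geq1$. An abelian conversion of $C$ with $m$ pairs
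exists, iff there is a real vector bundle $\Lambda$ over $C$ such that
\begin{equation}\label{crit}
 \Lambda\otimes\C\cong S\oplus\uC^m\qquad\mbox{and}\qquad
 K\oplus\Lambda\ \mbox{is trivial}\,.
\end{equation}
In this case $D=k+s+m$. The conversion can be chosen such that the $\Psi_A$
have commuting conjugate functions $\chi^A$ on all of $W$, as in
(\ref{CCR}), and such that the observables of $C$ extend, by a morphism of
Poisson algebras, to functions on $W$ which commute with all $\chi^A$ and
$\Psi_A$.
\end{theo}

\begin{proof}
The symplectic normal bundle of $C$ in $M\times\R^{2m}$ is
$S\oplus\uR^{2m}$. The first condition in (\ref{crit}) says that $\Lambda$
can be realized as a Lagrangian subbundle of it.

Suppose a conversion is given, and let $\Lambda$ be the kernel of $r_*$
along the zero section. The kernel of $\omega_{\wt C}$ along $C$ is
$K\oplus\Lambda$. Since $\wt C$ is first class, the $X_{\Psi_A}$ form a
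frame of this kernel, which is therefore trivial of rank $D$. Counting the
dimension of $\wt C$ in two ways gives $\dim M+2m-D=\dim C+D-k$. Hence
$D=k+s+m$ and $\rank\Lambda=s+m$. Moreover, $\Lambda$ is symplectically
orthogonal to $TC$ and to itself, and it meets $K$ trivially. It thus
projects isomorphically onto a Lagrangian subbundle of $S\oplus\uR^{2m}$.

Conversely, let $\Lambda\subset S\oplus\uR^{2m}$ be Lagrangian with
$K\oplus\Lambda$ trivial. Its rank $s+m$ is positive. By
Propositions~\ref{prop:dev} and \ref{prop:model}, $(\Lambda,r^*\omega_C)$
is the constraint surface of abelian constraints $\pi_A$ on
$\wt N=\Lambda\times\R^D$, and $\dim\wt N=\dim M+2m$. Embed $C$ into
$\wt N$ as the zero section. By the argument of the previous paragraph, its
symplectic normal bundle $S'$ contains $\Lambda$ as a Lagrangian subbundle.
So there is an isomorphism $S'\to S\oplus\uR^{2m}$ which is the identity on
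$\Lambda$.

By Theorem~\ref{th:nbhd} this isomorphism is induced by a symplectomorphism
from a neighborhood $W'\subset\wt N$ of $C$ into $M\times\R^{2m}$. Choose a
fiber metric on $\Lambda$ whose open unit disc bundle lies in $W'$, and
remove the closed set $\{\pi=0,\ |u|\geq1\}$ from $W'$. The zero set of the
$\pi_A$ is now the open disc bundle, which is fiberwise diffeomorphic to
$\Lambda$. Let $W$ be the image of $W'$. Transporting the $\pi_A$, the
$\chi^A$ and the observables to $W$ proves all assertions.
\end{proof}

The proof shows in addition that $T\wt C|_C/TC$ may be prescribed to be any
Lagrangian subbundle $\Lambda$ for which $K\oplus\Lambda$ is trivial.

\begin{cor}\label{cor:one}
Let $C$ be the zero set of $d$ constraints $\Phi^\alpha$.
\begin{enumerate}
\item[(i)] If they are first class, with arbitrary structure functions, add
one canonical pair $(q,p)$ and the constraint $p$. Then $(\Phi^\alpha,p)$
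is equivalent to an abelian set of constraints on a neighborhood of the
whole surface $C\times\R$.
\item[(ii)] If they form a closed algebra which is not first class, an
abelian conversion exists for every $m\geq0$, in particular inside $M$
itself. For $m=s$ it can be chosen such that the $d$ functions
$\Psi_A|_{M\times\{0\}}$ are equivalent to the $\Phi^\alpha$ near $C$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemma~\ref{lem:triv} and Propositions~\ref{prop:dev} and
\ref{prop:model}, $C\times\R$ is the constraint surface of an abelian
system. This embedding and the one into $M\times\R^2$ are both coisotropic,
so their symplectic normal bundles vanish and Theorem~\ref{th:nbhd}
applies.

(ii) Here $s\geq1$, and by Lemma~\ref{lem:triv} the bundle
$\Lambda=\uR^{s+m}$ satisfies (\ref{crit}). For $m=s$ realize $\Lambda$ as
the graph of an antisymplectic isomorphism $S\to\uR^{2s}$. Then $D=d$, and
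$\Lambda\cap S=0$ implies $T\wt C\cap TM=TC$ along $C$. So the
$\Psi_A|_{M\times\{0\}}$ vanish on $C$ and have independent differentials
there.
\end{proof}

Unlike Theorem~\ref{th:closed}~(ii), this recovers $R$ without completeness
of $\phi$. If the algebra is neither closed nor first class, however, an
obstruction can persist for all $m$.

\begin{cor}\label{cor:K}
A surface of constant rank which is the zero set of global constraints has
an abelian conversion with some number of pairs, iff $S$ is stably trivial
as a complex bundle. A second class surface of positive codimension,
whether given by global constraints or not, has an abelian conversion with
$m$ pairs, iff $S\oplus\uC^m$ is trivial.
\end{cor}

\begin{proof}
The second statement is (\ref{crit}) for $K=0$. For the first, write $\sim$
for stable isomorphism and $S_\R$ for the real bundle underlying $S$. If
(\ref{crit}) holds, then both $K\oplus\Lambda$ and $K\oplus S_\R$ are
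trivial, the latter by Lemma~\ref{lem:triv}. So $\Lambda\sim S_\R$, and
complexification gives $S\sim\Lambda\otimes\C\sim S\oplus\bar S$. Adding a
complementary bundle of $S$ shows that $\bar S$, and with it $S$, is stably
trivial.

Conversely, let $S\oplus\uC^n$ be trivial, $n\geq1$. Then
$K\oplus\uR^{2s+2n}\cong K\oplus S_\R\oplus\uR^{2n}$ is trivial. So
(\ref{crit}) holds for $m=s+2n$ and $\Lambda=\uR^{2s+2n}$.
\end{proof}

\noindent{\bf Example 3:} Let $M=S^2\times S^2\times\R^2\ni(a,b;q,p)$,
where $a,b\in\R^3$ are unit vectors and both spheres carry the same area
form. Impose
\[
 \Phi^i=e^qa^i-b^i\quad(i=1,2,3)\,,\qquad\Phi^4=p\,.
\]
Then $C=\{a=b,\ q=p=0\}$ is a symplectic sphere. Along $C$ the first three
constraints vary by $a\,\delta q+\delta a-\delta b$, which takes all values
in $\R^3$. So we have four regular, globally defined second class
constraints. The bundle $S$ is the sum of the antidiagonal and of
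$\uR^2$, hence $S\cong TS^2\oplus\uC$. Its first Chern class is nonzero, so
there is no abelian conversion for any $m$.

\medskip

Theorem~\ref{th:general} leaves out $m=s=0$, where (\ref{crit}) is not
sufficient by Example~1. We do not have a general criterion in this case,
but there is one for gauge theories in the narrow sense.

\begin{cor}\label{cor:group}
Let the constraints be the components of an equivariant momentum map of a
connected Lie group $G$, which acts freely and properly on
$C\neq\emptyset$. They are equivalent to abelian constraints on a
neighborhood of $C$ in $M$, iff $G$ is noncompact or abelian.
\end{cor}

\begin{proof}
For abelian $G$ they commute already. In general the gauge orbits are the
fibers of the principal bundle $C\to C/G$. If $G$ is noncompact, combine
Propositions~\ref{prop:fib}~(i) and \ref{prop:model} with
Theorem~\ref{th:nbhd}. If $G$ is compact and nonabelian, its first Betti
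number, being the dimension of its center, is less than $\dim G$. So $G$ is
not a torus and Proposition~\ref{prop:fib}~(ii) applies.
\end{proof}

\subsection{Possible applications and comparison with other methods}

In the abelian systems of Theorems~\ref{th:closed} and \ref{th:general} the
classical BRST charge is linear in the ghosts. A gauge invariant
Hamiltonian has an extension which commutes strongly with the constraints.
The Faddeev--Popov determinant of the functions $\chi^A$ is identically
one.

This does not remove Gribov copies, since a level set of $\chi$ may meet an
orbit several times or miss it. Also, the flows of the new constraints are
in general incomplete. That cannot be avoided: complete commuting flows
would make every gauge orbit a product of a torus and a vector space,
whereas our extensions preserve the homotopy type of the orbits. Both
points would need attention in a quantization, about which we make no
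claim.

The abelianization theorems of \cite{HT,GKP} are local, while
Corollary~\ref{cor:one}~(i) holds along the whole constraint surface. Loran
\cite{Loran} related the failure of abelianization to the topology of the
gauge group. According to Corollary~\ref{cor:group}, for free and proper
actions of nonabelian groups compactness is the only obstruction. The
constraints of $SL(2,\C)$, for instance, can be abelianized although those
of its subgroup $SU(2)$ cannot.

The case $m=s$ of Definition~\ref{def:conv} corresponds to the conversion
of Batalin, Fradkin and Tyutin \cite{BF,BT}, and the case $m=0$ to gauge
unfixing \cite{MR,Loran2}. The lowest order of the series in \cite{BT}
requires a frame in which the matrix of second class brackets is constant,
that is, a trivialization of $S$. Example~3 shows that such a frame need
not exist for global constraints, and that further pairs need not help.
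Batalin, Grigoriev and Lyakhovich \cite{BGL1,BGL2} let the new variables be
fiber coordinates of a vector bundle with a modified bracket. Their
construction, which is formal in these variables, is not subject to our
obstruction. They observed in \cite{BGL2} that constraints which are
sections of a bundle do not in general permit an abelian conversion. For
extensions by canonical pairs, (\ref{crit}) is the exact condition.

Finally, Bertelson \cite{Bertelson} proved an h-principle for foliations
whose leaves are open in a uniform sense, and stressed that noncompactness
of the leaves alone is not enough. This is why a hypothesis on the orbit
space appears in Proposition~\ref{prop:fib}~(i). None is needed in
Proposition~\ref{prop:dev}.

\section{Leaf-symplectic embeddings of minimal codimension and Dirac brackets}
\label{sec:leaf}

So far the given foliation was the kernel of a 2-form. We now turn to the
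dual situation of a foliation by symplectic leaves. From here on $(P,\Pi)$
is any connected Poisson manifold.

\subsection{Compatible forms of small corank}

Following \cite{BS}, a 2-form on $P$ is called {\em compatible\/} with
$\Pi$, if it pulls back to the symplectic form $\Omega_L$ on every leaf
$L$. An embedding $f$ of $P$ into a symplectic manifold $(M,\omega)$ is
{\em leaf-symplectic}, if $f^*\omega$ is compatible. Regularity of $\Pi$,
which is a hypothesis in the embedding criterion of \cite{BS,CF}, is
automatic:

\begin{lemma}\label{lem:reg}
If there is a compatible 2-form $\Omega$ on $P$, then $\Pi$ has constant
rank.
\end{lemma}

\begin{proof}
Map $u\in T_xP$ to the Hamiltonian vector of the covector $u\ins\Omega$.
This smooth endomorphism takes values in $T_xL$ and, by compatibility, is
the identity there. Its trace is therefore $\dim L$, which must then be
continuous in $x$.
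\end{proof}

For regular $\Pi$ let $F\subset TP$ be the tangent bundle of the leaves and
$\nu=TP/F$ their normal bundle; $k$ now denotes the rank of $\nu$. The
characteristic form-class \cite{Vaisman} is the class of $\md\Omega$, for
any compatible $\Omega$, in the cohomology of the forms which vanish on the
leaves. It is zero, iff there is a closed compatible form
\cite[Prop.~9]{BS}. To such a form we may still add $\md\lambda$ for any
section $\lambda$ of $\Ann F\subset T^*P$. We use this freedom to make its
kernel small.

\begin{prop}\label{prop:w}
Let $\Omega_0$ be a closed compatible form, and let $E\to P$ be a real
vector bundle of positive rank such that $\nu\oplus E$ admits a complex
structure. Then there are a section $\lambda$ of $\Ann F$ and a
nondegenerate antisymmetric form $w$ on the bundle $TP\oplus E$ with
$w|_{TP}=\Omega_0+\md\lambda$.
\end{prop}

\begin{proof}
Split $V:=TP\oplus E$ as $F\oplus(\nu\oplus E)$. Let $w_0$ be the sum of
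the leafwise symplectic form and of a nondegenerate antisymmetric form on
$\nu\oplus E$. Then $w_0|_{TP}-\Omega_0$ vanishes on the leaves. Using
foliated charts and a partition of unity we write it as
$\sum_{i\geq1}\md h_i\wedge a_i$. Here $h_i$ is a coordinate on a ball
$U_i$, the family $(U_i)$ is locally finite, and $a_i$ is a section of
$\Ann F$ with compact support in $U_i$. Starting from $\lambda_0=0$, we
construct sections $\lambda_n$ of $\Ann F$ and nondegenerate forms $w_n$
which agree with their predecessors outside $U_n$ and satisfy
\begin{equation}\label{ind2}
 w_n|_{TP}=\Omega_0+\md\lambda_n+\sum_{i>n}\md h_i\wedge a_i\,.
\end{equation}

For the $n$-th step write $h=h_n$ and $a=a_n$. By (\ref{ind2}), $w_{n-1}$
restricts to the leafwise symplectic form on $F$. Its orthogonal bundle $G$
is thus a complement to $F$ in $V$, and in particular $TP+G=V$. Define $y$
by $w_{n-1}(y,\cdot)=a\circ\pr_{TP}$. It is a section of $G$, because $a$
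annihilates $F$. Apply Lemma~\ref{lem:corr} with $T=TP$ and $\xi=\md h$.
Since $e$ is a section of $G$, the 1-form $b=w_{n-1}(e,\cdot)|_{TP}$
annihilates $F$ as well. From (\ref{gt}) and the antisymmetry of $w_{n-1}$
we get
\[
 (g_t^*w_{n-1})|_{TP}=w_{n-1}|_{TP}
 +\md h\wedge\bigl((\cos2t-1)\,a+\sin t\;b\bigr)\,.
\]
With $\Delta_t=\frac12\sin2t\;\md a-\cos t\;\md b$ we now put
\begin{align*}
 \lambda_n&=\lambda_{n-1}+\frac1\varrho
 \Bigl(\tfrac12\sin(2\varrho h)\,a-\cos(\varrho h)\,b\Bigr)\,,\\
 w_n&=\Bigl[g_t^*w_{n-1}+\varrho^{-1}\pr_{TP}^*\Delta_t\Bigr]_{t=\varrho h}\,.
\end{align*}
Then
\[
 \md\lambda_n=\md\lambda_{n-1}+\Bigl[\md h\wedge(\cos2t\;a+\sin t\;b)
 +\varrho^{-1}\Delta_t\Bigr]_{t=\varrho h}\,,
\]
so (\ref{ind2}) holds. The families $g_t^*w_{n-1}$ and $\Delta_t$ are
periodic and independent of $\varrho$. The first is nondegenerate and the
second has compact support. Hence $w_n$ is nondegenerate for large
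$\varrho$. The sequences are eventually constant near each point, and their
limits are the required $\lambda$ and $w$.
\end{proof}

\subsection{Embeddings with prescribed normal bundle}

\begin{theo}\label{th:emb}
Let $(P,\Pi)$ be a connected Poisson manifold and $E\to P$ a real vector
bundle of positive rank. There is a leaf-symplectic embedding of $P$ into a
symplectic manifold with normal bundle $E$, iff
\begin{enumerate}
\item[(a)] $\Pi$ is regular,
\item[(b)] its characteristic form-class vanishes, and
\item[(c)] $\nu\oplus E$ admits a complex structure.
\end{enumerate}
\end{theo}

\begin{proof}
Let $f\colon P\to(M,\omega)$ be such an embedding. Then $f^*\omega$ is
closed and compatible, which gives (a) by Lemma~\ref{lem:reg}, and then
(b). Moreover, $F$ is a symplectic subbundle of $f^*TM$. So
$\nu\oplus E\cong f^*TM/F\cong F^\perp$ is a symplectic bundle, which gives
(c).

Conversely, take $w$ from Proposition~\ref{prop:w}. The form
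$\Omega=w|_{TP}$ is closed and compatible. Consider the total space
$r\colon E\to P$, whose tangent bundle along the zero section is
$TP\oplus E$. Choose a 2-form $\gamma$ on it which equals $w-r^*\Omega$ at
the points of the zero section. The pull back of $\gamma$ to $P$ vanishes.
Therefore $\gamma=\md I\gamma+I\md\gamma$, where $I$ is the homotopy
operator of the fiberwise contraction. Every form in the image of $I$
vanishes at the points of the zero section. So the closed form
\[
 \omega=r^*\Omega+\md I\gamma
\]
equals $w$ there. It is symplectic on a neighborhood of $P$ and pulls back
to $\Omega$.
\end{proof}

\noindent{\it Remarks:}

i) Condition (c) always holds for $E=\nu$. For $k\geq1$ this gives the
existence statement of \cite[Prop.~11]{BS}, in codimension $k$. The proof
does not need a compatible form of constant rank, as an appeal to Gotay's
embedding theorem would.

ii) For $\Pi=0$ the theorem follows from Gromov's existence theorem for
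symplectic forms on open manifolds \cite{Gromov}. Closed 2-forms of maximal
rank in odd dimensions were constructed by convex integration by McDuff
\cite{McDuff}. What is added here is that the form can be prescribed
exactly on all leaves of a symplectic foliation.

\begin{cor}\label{cor:codim}
Let $\Pi$ be regular of corank $k$, with vanishing form-class and trivial
$\nu$. Then $P$ has a leaf-symplectic embedding of codimension one if $k$
is odd, and of codimension two if $k$ is even.
\end{cor}

This is Theorem~\ref{th:emb} for $E=\uR$ or $E=\uR^2$. For odd $k$ the
codimension is minimal by parity. For even $k$ it cannot be lowered in
general, and Theorem~\ref{th:emb} is false for $E=0$:

\medskip

\noindent{\bf Example 4:} Let $P=S^2\times S^3\times T^{k-3}$ with even
$k\geq4$, and let $\Pi$ come from an area form on $S^2$. The pull back of
this form is closed and compatible, and $\nu$ is trivial of even rank. So
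(a), (b) and (c) hold for $E=0$. But every class in $H^2(P)$ is pulled back
from $S^2\times T^{k-3}$ and has vanishing top power. The compact manifold
$P$ thus carries no symplectic form, and the minimal codimension is two.

\subsection{Dirac bracket revisited}

The Dirac bracket of second class constraints is the Poisson structure
whose leaves are the components of their level sets, with the symplectic
forms induced by $\omega$ \cite[Prop.~7]{BS}. It has a full set of Casimir
functions and vanishing form-class. By Example~4 not every Poisson
structure with vanishing form-class has a compatible symplectic form. Up to
two further Casimir variables, however, these two properties characterize
Dirac brackets.

\begin{cor}\label{cor:Dirac}
Let $\Pi$ be regular of corank $k$, with vanishing form-class and with
Casimir functions $C^1,\ldots,C^k$ whose differentials are everywhere
independent. Put $j=1$ for odd $k$ and $j=2$ for even $k$. Then a
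neighborhood of $P\times\{0\}$ in $P\times\R^j$ carries a symplectic form
for which the $C^I$ and the coordinates of $\R^j$ are second class, with
Dirac bivector $\Pi\oplus0$.
\end{cor}

\begin{proof}
The $\md C^I$ trivialize $\nu$. Let $k$ be odd and apply
Proposition~\ref{prop:w} to $E=\uR$, with unit section $\varepsilon$. The
closed compatible form $\Omega=w|_{TP}$ has a one-dimensional kernel,
spanned by a vector field $Z$ which we normalize by $w(Z,\varepsilon)=1$.
Since $\Omega$ is nondegenerate on $F$, the field $Z$ is nowhere tangent to
the leaves. So there is a section $a$ of $\Ann F$ with $a(Z)=1$. On
$P\times\R\ni(x,t)$ put
\[
 \omega=\Omega+\md(t\,a)\,.
\]
At $t=0$ this is $\Omega+\md t\wedge a$, which is nondegenerate. Hence
$\omega$ is symplectic near $P\times\{0\}$. The 1-form $t\,a$ pulls back to
zero on each $L\times\{t\}$, so $\omega$ pulls back to $\Omega_L$. The
components of the level sets of $(C^I,t)$ in our neighborhood are open
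subsets of these leaves. They are therefore second class, and the Dirac
bivector is $\Pi\oplus0$. For even $k$ apply this result to
$(P\times\R,\Pi\oplus0)$, which has corank $k+1$.
\end{proof}

\end{document}
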